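\documentclass[leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rot}{curl}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\bf Stabilization of a piezoelectric system\\ in an arbitrary Lipschitz domain}
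\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} {\small We study the piezoelectric system with the boundary feedback of Ammari and Nicaise. We prove exponential stability in every bounded Lipschitz domain and for every bounded coupling matrix, at a rate whose dependence on the size of this matrix is of optimal order. No geometric condition on the domain is needed. The proof regularizes the classical multiplier by one-sided mollifiers whose symbols are real near the origin.}

\section{Introduction}

In a piezoelectric body the strain and the electric field act on each other. When magnetic effects are kept, the motion is described by anisotropic elasticity together with the full Maxwell equations \cite{EM}. We are interested in the decay of the energy under a feedback acting on the boundary.

Throughout, $\Om\subset\R^3$ is a bounded domain whose boundary $\Gamma$ is Lipschitz, with outward unit normal $\nu$. The unknowns are the displacement $u$, the electric field $E$ and the magnetic field $H$. They determine the stress, the electric displacement and the magnetic induction through
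\begin{equation}\label{law}
\sigma=a\gamma(u)-e^\top E,\qquad D=\eps E+e\gamma(u),\qquad B=\mu H .
\end{equation}
Here $\gamma(u)=\frac12(\nabla u+\nabla u^\top)$, $(a\gamma)_{ij}=a_{ijkl}\gamma_{kl}$, $(e\gamma)_i=e_{ikl}\gamma_{kl}$ and $(e^\top E)_{kl}=e_{ikl}E_i$. The coefficients are real, with $a_{ijkl}=a_{jikl}=a_{klij}$ and $e_{ikl}=e_{ilk}$. The tensor $a$ is positive definite on symmetric matrices, $\eps$ and $\mu$ are symmetric positive definite matrices, and the density $\rho$ is positive. The system is
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\rho\,\partial_t^2u-\ddiv\sigma=0&\mbox{in }\Om\times(0,\infty),\\[1mm]
\partial_tD-\rot H=0,\quad \partial_tB+\rot E=0&\mbox{in }\Om\times(0,\infty),\\[1mm]
H\times\nu-(Q^*\partial_tu)\times\nu+(E\times\nu)\times\nu=0&\mbox{on }\Gamma\times(0,\infty),\\[1mm]
\sigma\nu+Q(E\times\nu)+Au+\partial_tu=0&\mbox{on }\Gamma\times(0,\infty),\\[1mm]
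(u,\partial_tu,E,H)|_{t=0}=U_0&\mbox{in }\Om,
\end{array}\right.
\end{equation}
where $A>0$ is a constant and $Q\in L^\infty(\Gamma,\C^{3\times3})$. The laws $\ddiv D=\ddiv B=0$ are preserved in time, and we treat them as conditions on $U_0$.

Our main concern is the case of constant coefficients, but we allow $a,e,\eps,\mu,\rho$ to be restrictions to $\overline\Om$ of $C^1$ functions. Given $x_0\in\R^3$, write $m(x)=x-x_0$ and $\dot f=(m\cdot\nabla)f$. We assume that for some $x_0$ and some $\eta>0$,
\begin{equation}\label{nt}
\begin{split}
(a-\dot a)\gamma:\gamma+2\,\dot e\gamma\cdot E&+(\eps+\dot\eps)E\cdot E+(\mu+\dot\mu)H\cdot H+(\rho+\dot\rho)|v|^2\\
&\ge\eta\,(|\gamma|^2+|E|^2+|H|^2+|v|^2)
\end{split}
\end{equation}
on $\overline\Om$, for all real symmetric matrices $\gamma$ and real vectors $E,H,v$.

\begin{remark}
Condition (\ref{nt}) is a nontrapping condition on the medium and does not involve the shape of $\Gamma$. It always holds when the coefficients are constant.
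\end{remark}

Exponential decay under boundary damping has been obtained in two ways. The multiplier method tolerates rough boundaries and anisotropic media, but requires a condition of star-shaped type. See \cite{AK} for elasticity and \cite{ELN,AP,CMS} for Maxwell's equations, where conditions like (\ref{nt}) also appear. Microlocal methods remove the restriction on the shape, but require a smooth boundary. See \cite{BLR,LT} for the wave equation, \cite{Horn} for isotropic elasticity and \cite{Phung} for the isotropic Maxwell system. Semi-uniform stability for anisotropic Maxwell equations is proved in \cite{SW}. In a general Lipschitz domain we know of no exponential decay result even for the wave equation: the known bounds for the associated impedance problem lose powers of the frequency, see \cite{Spence} and \cite[Section 1.2]{BSW}.

For piezoelectric bodies, Kapitonov and Perla Menzala \cite{KP} treat $Q=0$ and small $A$, in layered media and under geometric conditions. Nicaise \cite{Nic} treats $Q=I$ for a different coupling in strictly star-shaped domains, and the quasi-static model is studied in \cite{KMP}. The closest work is that of Ammari and Nicaise \cite{AN}, who take constant coefficients, $\rho=1$ and scalar $\eps,\mu$. They show that (\ref{sys}) is well posed for every $Q\in L^\infty$. They prove exponential stability when $\Om$ is strictly star-shaped and $Q=\alpha I$, where $\alpha$ is a $C^1$ function with small gradient.

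We remove all of these conditions on $\Om$ and $Q$. For every bounded Lipschitz domain there is $T_0>0$ such that, for every $Q\in L^\infty$, the energy satisfies
\begin{equation}\label{decay}
\cE(t)\le2\exp\Big(-\frac{t}{(2+\|Q\|_\infty^2)\,T_0}\Big)\,\cE(0),\qquad t\ge0 .
\end{equation}
This holds whenever $D$ and $B$ are initially divergence free with zero flux through each component of $\Gamma$. For all other data the energy does not tend to zero, and the solution converges at the same rate to a stationary state. The order $\|Q\|_\infty^{-2}$ cannot be improved, and (\ref{nt}) cannot be relaxed to $\eta=0$. The time $T_0$ comes from a compactness argument and is not explicit.

We argue by contradiction with semiclassical measures, in the manner of \cite{Leb}, after extending the solution by zero as in \cite{GL}. Mollifiers supported in a cone are a classical tool in Lipschitz domains. What we believe to be new is to choose them with a symbol that is real on the characteristic set, and to insert them in the multiplier. The same device gives the frequency-uniform bound for the Helmholtz impedance problem in every Lipschitz domain (Corollary \ref{helm}).

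Section \ref{well} treats well-posedness and identifies the stationary states. Section \ref{stab} contains the observability estimate and the stability theorem, followed by the lemmas on which they rest.

\section{Well-posedness of the problem}\label{well}

Functions are complex valued. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product (linear in the first argument) and the norm of $L^2$, over $\Om$ or over the whole space. A subscript $\Gamma$ refers to $L^2(\Gamma)$. On
\[
\cH=H^1(\Om)^3\times L^2(\Om)^3\times L^2(\Om)^3\times L^2(\Om)^3
\]
we use, for $U=(u,v,E,H)$, the norm
\[
\|U\|_\cH^2=\ip{a\gamma(u)}{\gamma(u)}+A\|u\|_\Gamma^2+\ip{\rho v}{v}+\ip{\eps E}{E}+\ip{\mu H}{H}.
\]
By Korn's inequality it is equivalent to the product norm. The energy is $\cE(t)=\frac12\|U(t)\|_\cH^2$.

Let $W$ be the Hilbert space of fields $E\in L^2(\Om)^3$ with $\rot E\in L^2(\Om)^3$ and $E\times\nu\in L^2(\Gamma)^3$. Since $C^\infty(\overline\Om)^3$ is dense in $W$ \cite{BBCD}, we have
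\begin{equation}\label{green}
\ip{\rot H}{E}-\ip{H}{\rot E}=\ip{H_\tau}{E\times\nu}_\Gamma\qquad\forall E,H\in W,
\end{equation}
where $H_\tau=\nu\times(H\times\nu)$. With $\sigma$ given by (\ref{law}), set
\begin{gather*}
\cD=\{U\in\cH:\ v\in H^1(\Om)^3,\ \ddiv\sigma\in L^2(\Om)^3,\ \sigma\nu\in L^2(\Gamma)^3,\ E,H\in W\},\\
\cA U=\big(v,\ \rho^{-1}\ddiv\sigma,\ \eps^{-1}(\rot H-e\gamma(v)),\ -\mu^{-1}\rot E\big),\qquad U\in\cD .
\end{gather*}
To each $U\in\cD$ we attach the boundary values
\[
y=(v,\,E\times\nu),\qquad z=(\sigma\nu+Au,\,H_\tau).
\]
They belong to $\cX=L^2(\Gamma)^3\times L^2_\tau(\Gamma)$, where $L^2_\tau(\Gamma)$ is the space of square integrable tangential fields. From (\ref{green}) and $\ip{\ddiv\sigma}{v}=-\ip{\sigma}{\gamma(v)}+\ip{\sigma\nu}{v}_\Gamma$ we get
\begin{equation}\label{flux}
\re(\cA U,U)_\cH=\re\ip{z}{y}_\Gamma\qquad\forall U\in\cD .
\end{equation}

The boundary conditions in (\ref{sys}) read $z=-Zy$, with
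\[
Z=I+S,\qquad S(v,w)=(Qw,\,-(Q^*v)_\tau).
\]
The operator $S$ is skew-adjoint on $\cX$ and $\|S\|\le\|Q\|_\infty$, so that $\|Z\|^2\le1+\|Q\|_\infty^2$. It costs nothing to consider any bounded operator $Z$ on $\cX$ such that
\begin{equation}\label{coer}
\re\ip{Zy}{y}_\Gamma\ge\kappa\|y\|_\Gamma^2\qquad\forall y\in\cX
\end{equation}
for some $\kappa>0$. In (\ref{sys}) we have $\kappa=1$. We denote by $\cA_Z$ the restriction of $\cA$ to $\{U\in\cD:z=-Zy\}$. The next lemma follows the argument of \cite[Lemma 2.1]{AN}.

\begin{lemma}\label{max}
The operator $\cA_Z$ is maximal dissipative in $\cH$.
\end{lemma}

\begin{proof}
Dissipativity follows from (\ref{flux}) and (\ref{coer}). To solve $U-\cA_ZU=(f_1,f_2,f_3,f_4)\in\cH$, put $u=v+f_1$ and $H=f_4-\mu^{-1}\rot E$. We look for $(v,E)\in H^1(\Om)^3\times W$ such that
\begin{multline*}
\ip{\rho v}{v'}+\ip{\sigma}{\gamma(v')}+A\ip{u}{v'}_\Gamma+\ip{\eps E+e\gamma(v)}{E'}-\ip{H}{\rot E'}+\ip{Zy}{y'}_\Gamma\\
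=\ip{\rho f_2}{v'}+\ip{\eps f_3}{E'}
\end{multline*}
for all $(v',E')$ in the same space, where $y'=(v',E'\times\nu)$. Move the terms containing $f_1$ and $f_4$ to the right. The remaining form is continuous, and its real part on the diagonal is
\[
\ip{\rho v}{v}+\ip{a\gamma(v)}{\gamma(v)}+A\|v\|_\Gamma^2+\ip{\eps E}{E}+\ip{\mu^{-1}\rot E}{\rot E}+\re\ip{Zy}{y}_\Gamma .
\]
It is therefore coercive, and the Lax--Milgram lemma gives a solution. Compactly supported test functions yield $\ddiv\sigma=\rho(v-f_2)$ and $\rot H=\eps(E-f_3)+e\gamma(v)$. Test functions in $H^1(\Om)^6$ then show that the weak traces $\sigma\nu+Au$ and $H_\tau$ are the components of $-Zy\in\cX$. Hence $U\in D(\cA_Z)$.
\end{proof}

\begin{corollary}\label{exist}
For each $U_0\in\cH$, the problem $U'=\cA_ZU$, $U(0)=U_0$ has a unique mild solution $U(t)=\exp(t\cA_Z)U_0$, whose energy is nonincreasing. If $U_0\in D(\cA_Z)$, then $U\in C^1(\R_+,\cH)$, $y\in C(\R_+,\cX)$ and
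\begin{equation}\label{dissip}
\cE(0)-\cE(T)=\int_0^T\re\ip{Zy}{y}_\Gamma\,dt\qquad\forall T>0.
\end{equation}
\end{corollary}

\begin{proof}
Use the Lumer--Phillips theorem, (\ref{flux}), and the resulting bound $\kappa\|y\|_\Gamma^2\le\|\cA_ZU\|_\cH\|U\|_\cH$.
\end{proof}

It remains to describe the stationary states. Let $\Gamma_0,\dots,\Gamma_J$ be the connected components of $\Gamma$, and let
\[
\cH_0=\Big\{U\in\cH:\ \ddiv D=\ddiv B=0,\ \ \int_{\Gamma_i}D\cdot\nu=\int_{\Gamma_i}B\cdot\nu=0\ \ \forall i\Big\},
\]
the fluxes being understood by duality. If $\Gamma$ is connected, as it is for a star-shaped domain, the flux conditions follow from the divergence conditions.

\begin{lemma}\label{ker}
The space $\cN=\ker\cA_Z$ does not depend on $Z$. Its orthogonal complement is $\cH_0$, which is invariant under $\exp(t\cA_Z)$.
\end{lemma}

\begin{proof}
By (\ref{flux}) and (\ref{coer}), $\cN=\{U\in\cD:\cA U=0,\ y=z=0\}$. Thus $\cN$ consists of the states $(u,0,E,H)$ in which $E,H$ are arbitrary elements of
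\[
\cK=\{E\in W:\rot E=0,\ E\times\nu=0\}
\]
and $u\in H^1(\Om)^3$ is determined by
\[
\ip{a\gamma(u)}{\gamma(u')}+A\ip{u}{u'}_\Gamma=\ip{E}{e\gamma(u')}\qquad\forall u'\in H^1(\Om)^3 .
\]
For such a state and any $U'\in\cH$ we get $(U,U')_\cH=\ip{E}{D'}+\ip{H}{B'}$. Hence $U'\perp\cN$ if and only if $D',B'\perp\cK$ in $L^2$.

The extension by zero of an element of $\cK$ is curl free in $\R^3$, hence a gradient. It follows that $\cK$ is the set of all $\nabla p$ with $p\in H^1(\Om)$ constant on each $\Gamma_i$. Therefore $\cN^\perp=\cH_0$. Finally, a vector fixed by a contraction is fixed by its adjoint, so $\cN^\perp$ is invariant.
\end{proof}

\section{Exponential stability}\label{stab}

We first prove an observability estimate in which no boundary condition is imposed, and then deduce the main result. Condition (\ref{nt}) is in force, and $\Om$ is any bounded Lipschitz domain.

\begin{theorem}\label{obs}
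There is $T_0>0$, depending only on $\Om$, $A$ and the coefficients, with the following property. Let $U\in H^1(0,T_0;\cH)$ satisfy $U(t)\in\cD$ and $U'=\cA U$ for almost every $t$, with $y,z\in L^2(0,T_0;\cX)$ and $U(0)\in\cH_0$. Then
\begin{equation}\label{obsest}
\cE(0)\le\int_0^{T_0}\big(\|y\|_\Gamma^2+\|z\|_\Gamma^2\big)\,dt .
\end{equation}
\end{theorem}

\begin{proof}
Let $\cA_0$ be the part of $\cA_I$ in $\cH_0$. By Lemma \ref{res} below, its resolvent exists and is bounded on the imaginary axis. For a contraction semigroup on a Hilbert space this implies exponential stability \cite{Huang,Pruss}. Choose $T_0$ such that $\|\exp(T_0\cA_0)\|\le\frac12$.

Let $U_1\in D(\cA_0)$ and $\tilde U(t)=U(t)-\exp(t\cA_0)U_1$. The boundary values of $\tilde U$ satisfy $\tilde y+\tilde z=y+z$, so (\ref{flux}) gives
\[
\frac d{dt}\|\tilde U\|_\cH^2=2\re\ip{\tilde z}{\tilde y}_\Gamma\le\frac12\|y+z\|_\Gamma^2 .
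\]
Integrating and letting $U_1\to U(0)$ in $\cH_0$, we obtain
\[
\|U(T_0)\|_\cH\le\frac12\|U(0)\|_\cH+\Big(\frac12\int_0^{T_0}\|y+z\|_\Gamma^2\,dt\Big)^{1/2}.
\]
We square this and apply (\ref{flux}) to $U$:
\begin{align*}
\|U(0)\|_\cH^2&=\|U(T_0)\|_\cH^2-2\int_0^{T_0}\re\ip{z}{y}_\Gamma\,dt\\
&\le\frac12\|U(0)\|_\cH^2+\int_0^{T_0}\big(\|y+z\|_\Gamma^2-2\re\ip{z}{y}_\Gamma\big)\,dt .
\end{align*}
This is (\ref{obsest}).
\end{proof}

\begin{theorem}\label{main}
Let $Z$ be a bounded operator on $\cX$ satisfying (\ref{coer}), and let $\Pi$ be the orthogonal projection onto $\cN$. For all $U_0\in\cH$ and $t\ge0$,
\[
\|\exp(t\cA_Z)U_0-\Pi U_0\|_\cH^2\le2\exp\Big(-\frac{\kappa\,t}{(1+\|Z\|^2)\,T_0}\Big)\|U_0-\Pi U_0\|_\cH^2 .
\]
In particular, for every $Q\in L^\infty(\Gamma,\C^{3\times3})$, the solution of (\ref{sys}) satisfies (\ref{decay}) if $U_0\in\cH_0$, and its energy has a positive limit if $U_0\notin\cH_0$.
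\end{theorem}

\begin{proof}
By Lemma \ref{ker} and density, we may assume $U_0\in\cH_0\cap D(\cA_Z)$. Put $r=\kappa/(1+\|Z\|^2)$. Since $\kappa\le\|Z\|$, we have $r\le\frac12$. From (\ref{dissip}), (\ref{coer}) and (\ref{obsest}),
\[
\cE(0)-\cE(T_0)\ge\kappa\int_0^{T_0}\|y\|_\Gamma^2\,dt\ge r\int_0^{T_0}\big(\|y\|_\Gamma^2+\|z\|_\Gamma^2\big)\,dt\ge r\,\cE(0).
\]
Iteration gives $\cE(t)\le(1-r)^{t/T_0-1}\cE(0)\le2\exp(-rt/T_0)\,\cE(0)$.
\end{proof}

\begin{remark}
The order $\|Q\|_\infty^{-2}$ in (\ref{decay}) is optimal. Let $\Om$ be the unit ball, $e=0$, $\rho=\eps=\mu=1$, $a\gamma=2\gamma$ and $Q=\alpha I$ with $\alpha>0$. Let $j$ be the spherical Bessel function of order one, and $X=(0,0,1)\times x/|x|$. For $k\in\C\setminus\{0\}$, the fields
\[
u=c_1\exp(ikt)\,j(k|x|)X,\qquad H=c_2\exp(ikt)\,j(k|x|)X,\qquad E=(ik)^{-1}\rot H
\]
solve the interior equations. Write $j,j'$ for $j(k),j'(k)$, and $p=j+kj'$. On $\Gamma$, omitting the time factor, $\sigma\nu=c_1(kj'-j)X$ and $E\times\nu=c_2(ik)^{-1}pX$. So the boundary conditions hold for some $(c_1,c_2)\ne0$ exactly when
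\[
jp+\alpha^{-2}\big(j+(ik)^{-1}p\big)\big(kj'+(A-1+ik)j\big)=0 .
\]
A positive zero $k_0$ of $j$ is a simple zero of $jp$. By the implicit function theorem there is a root $k=k_0+O(\alpha^{-2})$ as $\alpha\to\infty$. It gives an eigenvalue $ik$ with real part $O(\alpha^{-2})$ and with an eigenvector in $\cH_0$.
\end{remark}

\begin{remark}
Theorem \ref{main} fails if $\eta=0$ is allowed in (\ref{nt}). Take $\Om=\{1<r<2\}$ with $r=|x|$, $x_0=0$, $e=0$, constant $a$ and $\rho$, and $\eps=\mu=1/r$. Fix a nonzero $w\in C_c^\infty(1,2)$. Let $X_\ell=x\times\nabla\big(Y_\ell(x/r)\big)$, where $Y_\ell$ is a spherical harmonic of degree $\ell\geq1$, and let $\lambda^2=\ell(\ell+1)$. The state
\[
u=v=0,\qquad E=r^{-1}w(r)X_\ell,\qquad H=i\lambda^{-1}r\rot E
\]
lies in $\cH_0\cap D(\cA_Z)$. It satisfies $i\lambda B+\rot E=0$ and $i\lambda D-\rot H=i(\lambda r)^{-1}(rw')'X_\ell$. Hence $\|(i\lambda-\cA_Z)U\|_\cH=O(\ell^{-1})\|U\|_\cH$, which excludes exponential stability.
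\end{remark}

Everything now depends on the resolvent bound used in Theorem \ref{obs}. The usual multiplier $m\cdot\nabla$ produces boundary integrals of $\gamma(u)$, $E\cdot\nu$ and $H\cdot\nu$. The feedback does not control these, and star-shapedness serves to give them a sign. We avoid them as follows. After localization, we convolve the multiplier with a kernel supported in a cone that points into $\Om$, so that the test function vanishes on $\Gamma$. The regularized multiplier is no longer symmetric, and the defect is the imaginary part of its symbol. We arrange for this part to be supported in the elliptic region. There it is controlled by $y$ and $z$ alone.

This part of the argument applies to a general symmetric system in a bounded Lipschitz domain $\Om\subset\R^d$, $d\geq2$. We assume the following.
\begin{itemize}
\item[(H1)] $L(\xi)=\sum_{j=1}^d\xi_jL_j$, where the $L_j$ are Hermitian $N\times N$ matrices, and the nonzero eigenvalues of $L(\xi)$ have modulus at least $c_0|\xi|$ for some $c_0>0$.
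\item[(H2)] $M$ is a $C^1$ function on $\R^d$ with Hermitian positive definite values, constant outside a compact set, and $M+\dot M$ is positive definite on $\overline\Om$.
\end{itemize}
For $0<h\le1$ we set
\[
P_h=-iL(\nabla)-h^{-1}M,\qquad \|w\|_{1,h}=\|w\|+h\|\nabla w\| .
\]
By a \emph{symbol} we mean a scalar function $b\in C^\infty(\R^d)$ all of whose derivatives, including $b$ itself, are $O((1+|\xi|)^{-d-1})$. Its inverse Fourier transform $\check b$ is continuous and rapidly decreasing. The operator $b^h=b(-ih\nabla)$ is the convolution with $h^{-d}\check b(\cdot/h)$. It maps $L^2(\R^d)$ into continuous functions in $H^1(\R^d)$, and $\|b^hw\|_{1,h}\le C\|w\|$.

We need two elementary facts. First, if $\Phi$ is a scalar or matrix $C^1$ function, constant outside a compact set, then as $h\to0$
\begin{equation}\label{comm}
h^{-1}[b^h,\Phi]=-i\sum_j(\partial_j\Phi)\,(\partial_jb)^h+o(1)\qquad\mbox{in }\mathcal L(L^2).
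\end{equation}
This follows from Taylor's formula in
\[
[b^h,\Phi]w(x)=\int\check b(s)\big(\Phi(x-hs)-\Phi(x)\big)w(x-hs)\,ds .
\]
In particular $[b^h,\Phi]=O(h)$. Second, the trace inequality $\|w\|_\Gamma^2\le C\|w\|\,\|w\|_{H^1}$ and duality give
\begin{equation}\label{trace}
\|w\|_\Gamma\le Ch^{-1/2}\|w\|_{1,h},\qquad\|b^h(g\delta_\Gamma)\|\le Ch^{-1/2}\|g\|_\Gamma ,
\end{equation}
where $\delta_\Gamma$ is the surface measure and $g\in L^2(\Gamma)$.

\begin{lemma}\label{moll}
Let $\mathcal C\subset\R^d$ be a closed convex cone with nonempty interior. There is $\beta\in C^\infty(\R^d)$ such that
\begin{itemize}
\item[(i)] $\partial^\alpha\beta(\xi)=O((1+|\xi|)^{-d-3})$ for every multi-index $\alpha$;
\item[(ii)] $\check\beta$ is supported in $\mathcal C$;
\item[(iii)] $\beta(0)=1$, and $\beta$ is real in a neighborhood of $0$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a real $\chi\in C_c^\infty(1,2)$ with $\int\chi(\tau)\tau^{-1}d\tau=1$, and put
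\[
q(s)=\int\chi(\tau)\sin(s\tau)\,d\tau,\qquad c(\tau)=\int_0^\infty q(s)\exp(-is\tau)\,ds .
\]
Since $q$ is a Schwartz function, an integration by parts shows that $c$ and all its derivatives are $O((1+|\tau|)^{-1})$. Fourier inversion gives $\im c(\tau)=-\frac\pi2(\chi(\tau)-\chi(-\tau))$, which vanishes on $[-1,1]$. Moreover
\[
c(0)=\lim_{s\to\infty}\int\chi(\tau)\,\frac{1-\cos(s\tau)}{\tau}\,d\tau=1 .
\]
Take a basis $\omega_1,\dots,\omega_d$ of $\R^d$ contained in $\mathcal C$, and set
\[
\beta(\xi)=\prod_{i=1}^dc(\omega_i\cdot\xi)^{d+3}.
\]
Then (i) and (iii) hold. Finally $\check\beta$ is a convolution of finite measures carried by the half-lines $\R_+\omega_i$, which gives (ii).
\end{proof}

\begin{lemma}\label{ell}
Assume (H1) and (H2). There is $R>0$ with the following property. If a symbol $b$ vanishes for $|\xi|\le R$, and if $P_hV=G+g\delta_\Gamma$ in $\R^d$ with $V,G\in L^2(\R^d)^N$ and $g\in L^2(\Gamma)^N$, then
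\[
\|b^hV\|\le C_b\big(h\|V\|+h\|G\|+h^{1/2}\|g\|_\Gamma\big).
\]
\end{lemma}

\begin{proof}
Put $w=b^hV$ and $K=hP_hw=L(-ih\nabla)w-Mw$. Write $w=w_0+w_1$, where $\hat w_0(\xi)$ is the orthogonal projection of $\hat w(\xi)$ onto $\ker L(\xi)$. Then $\ip{Mw}{w_0}=-\ip{K}{w_0}$, so that $\|w_0\|\le C(\|K\|+\|w_1\|)$. Since $\hat w$ is supported in $h|\xi|\ge R$, (H1) gives
\[
c_0R\|w_1\|\le\|L(-ih\nabla)w\|\le\|K\|+C\|w\| .
\]
These constants do not depend on $R$. For $R$ large we conclude that $\|w\|\le C\|K\|$. It remains to apply (\ref{comm}) and (\ref{trace}) to $K=hb^h(G+g\delta_\Gamma)+[b^h,M]V$.
\end{proof}

The next lemma is the core of the proof. In it and afterwards, we drop the index of sequences.

\begin{lemma}\label{key}
Assume (H1) and (H2). Let $h\to0$ along a sequence, and let $Y$ be a bounded sequence in $L^2(\R^d)^N$, vanishing outside $\Om$, such that
\[
P_hY=F+g\delta_\Gamma\ \mbox{ in }\R^d,\qquad\|F\|+\|g\|_\Gamma\to0 .
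\]
Then $\ip{MY}{\Psi}\to0$ for every sequence $\Psi$ in $H^1(\R^d)^N$ with $\|\Psi\|_{1,h}$ bounded.
\end{lemma}

\begin{proof}
Every subsequence has a further subsequence with a semiclassical measure $\Lambda$, see \cite[Section 1]{GMMP}. This is a finite measure on $\overline\Om\times\R^d$, with values in nonnegative Hermitian matrices, such that
\begin{equation}\label{meas}
\ip{\Phi\,b^hY}{Y}\to\int b(\xi)\tr\big(\Phi(x)\,d\Lambda\big)
\end{equation}
for every symbol $b$ and every bounded continuous matrix function $\Phi$. The passage from $C_c^\infty$ test functions to these $b,\Phi$ is by uniform approximation, since $Y$ vanishes outside $\Om$. It is enough to argue along such a subsequence.

\smallskip
\emph{Step 1: localization of $\Lambda$.} By Lemma \ref{ell}, $\Lambda$ is supported in $|\xi|\le R$. Let $b\in C_c^\infty(\R^d)$ equal $1$ on this ball. By (\ref{trace}), $hb^hP_hY\to0$ in $L^2$. Pairing with $Y$ and using (\ref{comm}) and (\ref{meas}), we get
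\begin{equation}\label{char}
\int\tr\big(L(\xi)\,d\Lambda\big)=\int\tr\big(M\,d\Lambda\big).
\end{equation}

\smallskip
\emph{Step 2: a multiplier identity without boundary terms.} We claim that for all $\psi\in C_c^\infty(\R^d,\R)$ and $1\le l\le d$,
\begin{equation}\label{mult}
\int\tr\Big(\big(\xi_lL(\nabla\psi)+\psi\,\partial_lM\big)\,d\Lambda\Big)=0 .
\end{equation}
The identity is linear in $\psi$. By a partition of unity we may assume that $\psi$ is supported in a small neighborhood $\cO$ of a point of $\overline\Om$. If $\zeta\in C_c^\infty(\cO,\R)$ equals $1$ on the support of $\psi$, then $4\psi=(\zeta+\psi)^2-(\zeta-\psi)^2$. So we may also assume that $\psi=\phi^2$ with $\phi\in C_c^\infty(\cO,\R)$.

For a boundary point, we choose $\cO$ so that, in suitable orthonormal coordinates,
\[
\Om\cap\cO=\{x_d>f(x')\}\cap\cO,
\]
where $f$ is Lipschitz on $\R^{d-1}$ with constant $\ell>0$. We then let $\mathcal C=\{s:s_d\ge\ell|s'|\}$. For an interior point we take $\cO\subset\Om$ and any cone $\mathcal C$. With $\beta$ from Lemma \ref{moll}, set
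\[
b(\xi)=\xi_l\,\beta(\theta\xi)=b_1(\xi)+ib_2(\xi),\qquad b_1,b_2\mbox{ real}.
\]
Here $\theta>0$ is fixed, and so small that $b_2=0$ for $|\xi|\le R$. The functions $b_1$, $b_2$ and $\xi_jb_2$ are symbols, and $\check b$ is supported in $\mathcal C$.

The function $V=\phi Y$ satisfies
\[
P_hV=G+\phi g\delta_\Gamma,\qquad G=\phi F-iL(\nabla\phi)Y,
\]
and $G$ is bounded in $L^2$. In the boundary case, $V$ is supported in the set $\{x_d\ge f(x')\}$, which is stable under addition of $\mathcal C$. Hence $b^hV$ is supported in the same set. Being continuous, it vanishes on the graph of $f$, and thus on $\Gamma\cap\cO$. In the interior case $\phi g=0$. In both cases, using the duality between $H^{-1}$ and $H^1$,
\begin{equation}\label{test}
\ip{P_hV}{b_1^hV}-i\ip{P_hV}{b_2^hV}=\ip{P_hV}{b^hV}=\ip{G}{b^hV}.
\end{equation}
We let $h\to0$ in the imaginary part of this identity, term by term.

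Lemma \ref{ell}, applied to $b_2$ and to the $\xi_jb_2$, gives $\|b_2^hV\|_{1,h}\le C(h+h^{1/2}\|g\|_\Gamma)$. Hence, by (\ref{trace}),
\[
|\ip{P_hV}{b_2^hV}|\le C\big(1+h^{-1/2}\|g\|_\Gamma\big)\big(h+h^{1/2}\|g\|_\Gamma\big)\to0 .
\]
Next, $\ip{-iL(\nabla)V}{b_1^hV}$ is real by Plancherel's formula. Since $b_1=b$ for $|\xi|\le R$, (\ref{comm}) and (\ref{meas}) give
\[
\im\ip{P_hV}{b_1^hV}=-\frac1{2ih}\ip{[b_1^h,M]V}{V}\to\frac12\sum_j\int\partial_jb\,\tr\big(\phi^2\partial_jM\,d\Lambda\big).
\]
Finally, since $F\to0$ and $b$ is real on the support of $\Lambda$,
\[
\im\ip{G}{b^hV}=-\re\ip{L(\nabla\phi)Y}{b^h(\phi Y)}+o(1)\to-\frac12\int b\,\tr\big(L(\nabla\psi)\,d\Lambda\big).
\]
Thus (\ref{test}) yields
\[
\int\tr\Big(\big(b\,L(\nabla\psi)+\psi\sum_j\partial_jb\,\partial_jM\big)\,d\Lambda\Big)=0 .
\]
The measure $\Lambda$ does not depend on $\theta$, and $b\to\xi_l$ in $C^1(\{|\xi|\le R\})$ as $\theta\to0$. This proves (\ref{mult}).

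\smallskip
\emph{Step 3: conclusion.} In (\ref{mult}) take $\psi=m_l$ near $\overline\Om$, and sum over $l$. With (\ref{char}) we obtain
\[
\int\tr\big((M+\dot M)\,d\Lambda\big)=0 .
\]
By (H2), $\Lambda=0$. Let $\chi\in C_c^\infty(\R^d,[0,1])$ equal $1$ for $|\xi|\le K$. Then $\|\chi^hY\|^2=\ip{(\chi^2)^hY}{Y}\to0$, and so $\chi^hMY\to0$ by (\ref{comm}). Also $\|\Psi-\chi^h\Psi\|\le K^{-1}\|\Psi\|_{1,h}$. Therefore $\limsup|\ip{MY}{\Psi}|\le C/K$, and $K$ is arbitrary.
\end{proof}

We return to $d=3$. Lemma \ref{key} says nothing about oscillations much faster than $1/h$. For the electromagnetic field we exclude them with the following standard form of the regular decomposition.

\begin{lemma}\label{pot}
For every $H\in L^2(\Om)^3$ with $\rot H\in L^2(\Om)^3$ there is $\Psi\in H^1(\R^3)^3$ such that $\rot\Psi=\rot H$ in $\Om$ and
\[
\|\Psi\|\le C\|H\|,\qquad\|\nabla\Psi\|\le C(\|H\|+\|\rot H\|).
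\]
\end{lemma}

\begin{proof}
Localize $H$ by a partition of unity. Flatten each boundary patch by the bi-Lipschitz map $(x',x_3)\mapsto(x',x_3-f(x'))$, transforming $H$ as a $1$-form. This change of variables is bounded in $L^2$ and commutes with the exterior derivative. Reflect the tangential components evenly and the normal component oddly, and transform back. Summing the pieces, we get an extension $\tilde H$ to $\R^3$ with $\|\tilde H\|\le C\|H\|$ and $\|\rot\tilde H\|\le C(\|H\|+\|\rot H\|)$. Let $\Psi$ be the divergence free part of $\tilde H$ in $L^2(\R^3)^3$. Then $\rot\Psi=\rot\tilde H$, $\|\Psi\|\le\|\tilde H\|$ and $\|\nabla\Psi\|=\|\rot\tilde H\|$.
\end{proof}

\begin{lemma}\label{res}
Let $\cA_0$ be the part of $\cA_I$ in $\cH_0$. The imaginary axis lies in the resolvent set of $\cA_0$, and $\sup_{\lambda\in\R}\|(i\lambda-\cA_0)^{-1}\|<\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to a symmetric system.} To $U\in\cD$ we associate $Y=(\sigma,v,E,H)$, extended by zero outside $\Om$. It takes values in $\C^{3\times3}_{\rm sym}\times\C^9\simeq\C^{15}$. Set
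\[
L(\xi)Y=\big(\tfrac12(v\otimes\xi+\xi\otimes v),\ \sigma\xi,\ \xi\times H,\ -\xi\times E\big).
\]
This matrix is Hermitian, with eigenvalues $0$, $\pm|\xi|$ and $\pm|\xi|/\sqrt2$, so (H1) holds. Define $M$ on $\overline\Om$ by
\[
MY=(\gamma,\ \rho v,\ \eps E+e\gamma,\ \mu H),\qquad\gamma=a^{-1}(\sigma+e^\top E).
\]
It is real symmetric, and for real $Y$
\[
MY\cdot Y=a\gamma:\gamma+\rho|v|^2+\eps E\cdot E+\mu H\cdot H .
\]
Differentiating this at fixed $Y$, we see that $(M+\dot M)Y\cdot Y$ is the left-hand side of (\ref{nt}). So (H2) holds once $M$ is extended to $\R^3$ by gluing it to the identity with a cut-off function. Note that $MY=(\gamma(u),\rho v,D,B)$ in $\Om$, and that
\begin{equation}\label{norm}
\begin{split}
\|U\|_\cH^2&=\ip{MY}{Y}+A\|u\|_\Gamma^2\\
&=\ip{\gamma(u)}{\sigma}+\ip{\rho v}{v}+\ip{D}{E}+\ip{B}{H}+A\|u\|_\Gamma^2 .
\end{split}
\end{equation}

Suppose that $U\in D(\cA_0)$ and $(i\lambda-\cA_0)U=f=(f_1,f_2,f_3,f_4)$ with $\lambda\in\R$. Green's formulas give, in the sense of distributions on $\R^3$,
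\begin{equation}\label{first}
i\lambda MY-L(\nabla)Y=F+g\delta_\Gamma ,
\end{equation}
where
\[
F=1_\Om\big(\gamma(f_1),\ \rho f_2,\ \eps f_3+e\gamma(f_1),\ \mu f_4\big),\qquad g=L(\nu)Y .
\]
The function $g$ involves only the traces $v$, $\sigma\nu$, $H\times\nu$ and $E\times\nu$. Using also (\ref{flux}) and $i\lambda u=v+f_1$, we have
\begin{equation}\label{bdry}
\begin{gathered}
\|y\|_\Gamma^2=\|z\|_\Gamma^2\le\|f\|_\cH\|U\|_\cH,\qquad|\lambda|\,\|u\|_\Gamma\le\|y\|_\Gamma+C\|f\|_\cH,\\
\|g\|_\Gamma\le C(\|y\|_\Gamma+\|u\|_\Gamma).
\end{gathered}
\end{equation}

\smallskip
\emph{Step 2: the resolvent is compact.} Let $U\rightharpoonup0$ weakly in $D(\cA_0)$, with the graph norm. Then $u,v\rightharpoonup0$ in $H^1(\Om)^3$, so they tend to $0$ strongly in $L^2(\Om)^3$ and in $L^2(\Gamma)^3$. The sequences $\ddiv\sigma$, $\rot E$, $\rot H$ are bounded in $L^2(\Om)^3$, and $y,z$ are bounded in $\cX$. Hence
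\[
\ip{\gamma(u)}{\sigma}=-\ip{u}{\ddiv\sigma}+\ip{u}{\sigma\nu}_\Gamma\to0 .
\]
By \cite[Theorem I.3.4]{GR}, $\rot$ maps $H^1(\Om)^3$ onto the space of divergence free fields in $L^2(\Om)^3$ with zero flux through each $\Gamma_i$. It therefore has a bounded linear right inverse, and $D=\rot\Psi$ with $\Psi\rightharpoonup0$ in $H^1(\Om)^3$. By (\ref{green}),
\[
\ip{D}{E}=\ip{\Psi}{\rot E}+\ip{\Psi}{E\times\nu}_\Gamma\to0 .
\]
In the same way $\ip{B}{H}\to0$. Thus $U\to0$ in $\cH$ by (\ref{norm}). So the spectrum of $\cA_0$ consists of eigenvalues.

\smallskip
\emph{Step 3: there is no imaginary eigenvalue.} Zero is excluded by Lemma \ref{ker}. Let $\cA_0U=i\lambda U$ with $\lambda\in\R\setminus\{0\}$. By (\ref{bdry}), $g=0$, so $L(\nabla)Y=i\lambda MY$ in $\R^3$. We use the dilation proof of the virial theorem \cite{Weid}. For $s>0$ put $Y_s(x)=Y(x_0+s\,m(x))$, and define $M_s$ likewise. Then $L(\nabla)Y_s=i\lambda sM_sY_s$. By Plancherel's formula, $\ip{L(\nabla)Y_s}{Y}=-\ip{Y_s}{L(\nabla)Y}$, that is,
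\[
\ip{(sM_s-M)Y_s}{Y}=0 .
\]
Dividing by $s-1$ and letting $s\to1$, we get $\ip{(M+\dot M)Y}{Y}=0$. Hence $Y=0$, and $U=0$ because $i\lambda u=v$. So the resolvent exists on $i\R$ and is bounded on its compact subsets.

\smallskip
\emph{Step 4: high frequencies.} Suppose that the resolvent is unbounded on $i\R$. Since $\cA_0$ commutes with complex conjugation, there are sequences $\lambda\to+\infty$ and $U\in D(\cA_0)$ with
\[
\|U\|_\cH=1,\qquad f=(i\lambda-\cA_0)U\to0 .
\]
By (\ref{bdry}), $y$, $z$, $u|_\Gamma$, $\sigma\nu$ and $g$ tend to $0$ in $L^2(\Gamma)$. With $h=1/\lambda$, equation (\ref{first}) reads $P_hY=i(F+g\delta_\Gamma)$, so Lemma \ref{key} applies. In $\Om$, the same equation says that, up to terms tending to $0$ in $L^2$,
\[
i\lambda\gamma(u)=\gamma(v),\qquad i\lambda\rho v=\ddiv\sigma,\qquad i\lambda D=\rot H,\qquad i\lambda B=-\rot E .
\]
In particular $\gamma(v)$, $\ddiv\sigma$, $\rot H$ and $\rot E$ are $O(\lambda)$ in $L^2(\Om)$. We show that every term in the second line of (\ref{norm}) tends to $0$.

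By Korn's inequality, $v$ is $O(\lambda)$ in $H^1(\Om)^3$. An extension operator that is bounded in both $L^2$ and $H^1$ gives an extension $\tilde v$ with $\|\tilde v\|_{1,h}$ bounded. Lemma \ref{key}, with the test function $(0,\tilde v,0,0)$, yields $\ip{\rho v}{v}\to0$. Consequently
\[
i\lambda\ip{\gamma(u)}{\sigma}=\ip{\gamma(v)}{\sigma}+o(1)=-\ip{v}{\ddiv\sigma}+o(1)=o(\lambda).
\]
Next let $\Psi$ be the potential of $H$ given by Lemma \ref{pot}, so that $\|\Psi\|_{1,h}$ is bounded. By (\ref{green}) and (\ref{trace}),
\begin{align*}
i\lambda\ip{D}{E}&=\ip{\rot\Psi}{E}+o(1)=\ip{\Psi}{\rot E}+\ip{\Psi}{E\times\nu}_\Gamma+o(1)\\
&=i\lambda\ip{\Psi}{B}+o(\lambda^{1/2}).
\end{align*}
Lemma \ref{key}, with the test function $(0,0,0,\Psi)$, gives $\ip{B}{\Psi}\to0$. Hence $\ip{D}{E}\to0$. Exchanging the roles of $E$ and $H$, we get $\ip{B}{H}\to0$ as well. Now (\ref{norm}) shows that $\|U\|_\cH\to0$, a contradiction.
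\end{proof}

The proofs of Theorems \ref{obs} and \ref{main} are complete. We end with a scalar consequence of Lemma \ref{key}. It was known for smooth domains and for Lipschitz domains that are star-shaped with respect to a ball, see \cite{BSW} and the references there.

\begin{corollary}\label{helm}
Let $\Om\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain. There is $C>0$ such that, for all $k\ge1$, $f\in L^2(\Om)$ and $g\in L^2(\Gamma)$, the solution $w\in H^1(\Om)$ of
\[
\Delta w+k^2w=-f\ \mbox{ in }\Om,\qquad\partial_\nu w-ikw=g\ \mbox{ on }\Gamma
\]
satisfies $\|\nabla w\|+k\|w\|\le C(\|f\|+\|g\|_\Gamma)$.
\end{corollary}

\begin{proof}
The problem is well posed for each $k>0$, and the solution operator is continuous in $k$. So if the bound fails, there is a sequence $k\to\infty$ along which $\|\nabla w\|+k\|w\|=1$ and $\|f\|+\|g\|_\Gamma\to0$. Green's formula gives
\[
\|\nabla w\|^2-k^2\|w\|^2-ik\|w\|_\Gamma^2=\ip{f}{w}+\ip{g}{w}_\Gamma .
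\]
The imaginary part shows that $k\|w\|_\Gamma\to0$, and hence $\|\partial_\nu w\|_\Gamma\to0$. We apply Lemma \ref{key} with $h=1/k$, $M=I$, $L(\xi)(p,q)=(q\xi,\xi\cdot p)$ and $Y=1_\Om(\nabla w,ikw)$. As test function we take $(0,k\tilde w)$, where $\tilde w$ extends $w$ as in Step 4 above. This gives $k\|w\|\to0$. The real part of Green's formula then gives $\|\nabla w\|\to0$, a contradiction.
\end{proof}

\end{document}
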